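\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\ud}{\underline{\delta}}
\DeclareMathOperator{\Int}{int}

\title{The sharp threshold for weak Pauli pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the sampling density at which a discrete Pauli pair with Gaussian decay is forced to be a weak Pauli pair. It equals the density at which the pair is forced to be a Pauli pair. For decay $e^{-\pi Ax^2}$ with $A<1/\sqrt2$, this corrects the threshold stated by Lysen, by a factor that tends to $2$ as $A\to0$. In this range we also construct pairs at the critical density itself whose moduli differ in both time and frequency. The construction is nonlinear and uses superpositions of complex Gaussians.
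\end{abstract}
\maketitle

\section{Introduction}
Pauli asked how much of a wave function can be read off from its position and momentum densities. In mathematical terms, the data are $|f|$ and $|\hat f|$, where
\[
\hat f(\xi):=\int_\R f(x)e^{-2\pi ix\xi}\,dx .
\]
See \cite{GKR} for a survey of this and other phase retrieval problems. Ramos and Sousa \cite{RS} introduced a sampled version, in which the two moduli are observed only on discrete sets. We follow the terminology of \cite{L}.

\begin{definition}
Let $f,g\in L^1(\R)\cap L^2(\R)$. They form a \emph{Pauli pair} if both identities $|f|=|g|$ and $|\hat f|=|\hat g|$ hold almost everywhere, and a \emph{weak Pauli pair} if at least one of them does. Continuous $f,g$ form a \emph{discrete Pauli pair} for $(\Lambda,M)$ if $|f|=|g|$ on $\Lambda$ and $|\hat f|=|\hat g|$ on $M$.
\end{definition}

Our sampling sets are increasing sequences $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ with $\lambda_j\to\pm\infty$ as $j\to\pm\infty$. We measure their spacing by
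\[
\od(\Lambda):=\limsup_{j\to\pm\infty}|\lambda_j|(\lambda_{j+1}-\lambda_j),\qquad
\ud(\Lambda):=\liminf_{j\to\pm\infty}|\lambda_j|(\lambda_{j+1}-\lambda_j).
\]
The linear counterpart of the problem, in which $g=0$, goes back to Radchenko and Viazovska \cite{RV}. We need the following case of a theorem of Kulikov, Nazarov, and Sodin.

\begin{theoremx}[\cite{KNS}]\label{thm:kns}
If $\ud(\Lambda),\ud(M)>\frac12$, then there is a non-zero Schwartz function $f$ with $f|_\Lambda=0$ and $\hat f|_M=0$.
\end{theoremx}

In the phaseless problem no spacing condition is sufficient without a decay assumption \cite[Theorem~1]{RS}. Let $E(a,b)$ be the Hardy class of Schwartz functions with $f(x)=O(e^{-\pi ax^2})$ and $\hat f(\xi)=O(e^{-\pi b\xi^2})$. Let $\mathcal H$ be the space of $f\in L^2$ with $xf,\,\xi\hat f\in L^2$. Ramos and Sousa proved that sufficiently dense samples determine both moduli when one of the two functions is in $E(A,A)$. Lysen, using his decay transfer theorem \cite{LH}, found the best constant. Put
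\[
\mathfrak c_1(A):=\begin{cases}2/A,&0<A<1/\sqrt2,\\ 4\sqrt{1-A^2},&1/\sqrt2\le A<1.\end{cases}
\]

\begin{theoremx}[Theorem 1(i) and Corollary 1 in \cite{L}]\label{thm:lysen}
Let $0<A<1$.
\begin{enumerate}
\item[(i)] If $f,g\in E(A,A)$, $\od(\Lambda)<1/\mathfrak c_1(A)$, and $|f|=|g|$ on $\Lambda$, then $|f|\equiv|g|$.
\item[(ii)] If $f\in\mathcal H$ and $g\in E(A,A)$ form a discrete Pauli pair for $(\Lambda,M)$, and $\od(\Lambda),\od(M)<1/\max\{\mathfrak c_1(A),2\}$, then they form a Pauli pair.
\end{enumerate}
\end{theoremx}

For $A<1/\sqrt2$, the examples in \cite{L} that reach the constant $\mathfrak c_1(A)$ do so on one side of the Fourier transform only. It is natural to ask whether both moduli can fail at that density.

\begin{question}\label{q}
What is the smallest $\mathfrak c$ such that, whenever $\od(\Lambda),\od(M)<1/\mathfrak c$, every discrete Pauli pair $f\in\mathcal H$, $g\in E(A,A)$ for $(\Lambda,M)$ is a weak Pauli pair?
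\end{question}

Theorem 3 of \cite{L} gives the answer as
\[
\mathfrak c_2(A):=\begin{cases}
\sqrt{\dfrac{(3-\sqrt{1-8A^2})^3}{2(1-\sqrt{1-8A^2})}},&0<A<1/3,\\[2mm]
\max\{4\sqrt{1-A^2},2\},&1/3\le A<1 .
\end{cases}
\]
Part (ii) of that theorem constructs counterexamples for $\ud(\Lambda),\ud(M)>1/\mathfrak c_2(A)$, and these are the densest previously known to us. Part (i) asserts that there are none for $\od(\Lambda),\od(M)<1/\mathfrak c_2(A)$. We have $\mathfrak c_2(A)<2/A$ for $A<1/\sqrt2$, and $\mathfrak c_2(A)\sim1/A$ as $A\to0$.

In this paper we push the counterexamples all the way to $2/A$. This shows that part (i) of that theorem fails for every $A<1/\sqrt2$, and it settles Question~\ref{q}.

\section{Main results}
We always write $f=u+v$ and $g=u-v$, so that
\begin{equation}\label{eq:polar}
|f|^2-|g|^2=4\Re(u\bar v),\qquad |\hat f|^2-|\hat g|^2=4\Re(\hat u\overline{\hat v}).
\end{equation}
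For $\Re w>0$ let $e_w(x):=e^{-\pi wx^2}$. Then $\hat e_w=w^{-1/2}e_{1/w}$, with the principal branch.

We begin with an example which can be checked by hand and already goes beyond $\mathfrak c_2$. Like Theorem 2 of \cite{L}, it uses the fact that a real odd function has a purely imaginary Fourier transform.

\begin{proposition}\label{prop:example}
There is a set $\Lambda$ with $\od(\Lambda)=\frac{2}{3\sqrt{15}}<1/\mathfrak c_2(\frac14)$ and a discrete Pauli pair $f,g\in E(\frac14,\frac14)$ for $(\Lambda,\Lambda)$ which is not a weak Pauli pair.
\end{proposition}
\begin{proof}
Let $d=\sqrt{15}/4$, $w=\frac14+id=e^{i\vartheta}$, and $t(x)=\pi dx^2-\vartheta/4$. Put
\[
u:=\Re(w^{1/4}e_w)=e^{-\pi x^2/4}\cos t,\qquad h:=xe^{-2\pi x^2}(2\cos 2t-1),\qquad v:=h+\hat h .
\]
Since $1/w=\bar w$, we have $\hat u=u$. The function $h$ is a combination of the functions $xe_\omega$ with $\omega\in\{2,2\pm2id\}$, and these satisfy $\Re(1/\omega)\ge\frac8{31}>\frac14$. Hence $u,v\in E(\frac14,\frac14)$. As $h$ is real and odd, $\Re v=h$ and $\Re\hat v=-h$. By \eqref{eq:polar},
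\[
|f|^2-|g|^2=-\bigl(|\hat f|^2-|\hat g|^2\bigr)=4uh=4xe^{-9\pi x^2/4}\cos 3t(x).
\]
The zero set $\Lambda$ of $\cos3t$ has $\od(\Lambda)=1/(6d)$. Finally, $6d>5.8$ and $\mathfrak c_2(\frac14)<4.6$.
\end{proof}

Here $\Re(u\bar v)$ decays much faster than $|uv|$, and this is the case missed in \cite{L}. The proof there bounds the density of zeros by an expression $\sqrt{s(s_0-s)}$, where $s$ is the sum of the Gaussian decay rates of $u$ and $v$. The argument gives this bound with $s$ equal to the decay rate of $\Re(u\bar v)$, which may be larger, and the expression is increasing for $s<s_0/2$. Theorem~\ref{thm:lysen} is not affected; see also Remark~\ref{rem:carleman}.

Our main result arranges the best possible cancellation in time and in frequency simultaneously. Let
\[
\Lambda_A:=\{\pm\sqrt{An}:n\in\mathbb N\},\qquad\text{so that}\qquad \od(\Lambda_A)=\ud(\Lambda_A)=\frac A2 .
\]

\begin{theorem}\label{thm:main}
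Fix $0<A<1/\sqrt2$. Suppose that $\ud(\Lambda)>A/2$ or $\Lambda=\Lambda_A$, and that $\ud(M)>A/2$ or $M=\Lambda_A$. Then there are $L>0$ and $f,g\in E(A,A)$ which form a discrete Pauli pair for $(\Lambda\setminus[-L,L],\,M\setminus[-L,L])$, while
\[
|f|\not\equiv|g|\qquad\text{and}\qquad|\hat f|\not\equiv|\hat g| .
\]
\end{theorem}

No symmetry of the sets is assumed, and they need not be related to each other. Removing finitely many points does not change $\od$ or $\ud$, so we obtain the answer to Question~\ref{q}.

\begin{corollary}\label{cor:threshold}
For every $0<A<1$, the smallest constant in Question~\ref{q} is
\[
\mathfrak c=\max\{\mathfrak c_1(A),2\}.
\]
If $A\le\sqrt3/2$, there are sets with $\od(\Lambda)=\od(M)=1/\mathfrak c$ and a discrete Pauli pair in $E(A,A)$ for them which is not a weak Pauli pair.
\end{corollary}
\begin{proof}
The constant is sufficient by Theorem~\ref{thm:lysen}(ii). For $A<1/\sqrt2$, apply Theorem~\ref{thm:main} with $\Lambda=M=\Lambda_A$.

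For $1/\sqrt2\le A\le\sqrt3/2$, take $w=A+i\sqrt{1-A^2}$, $u=e_w$, and $v=e_{\bar w}$. The functions in \eqref{eq:polar} are $4\Re e_{2w}$ and $4\Re(\bar we_{2\bar w})$, and both zero sets have $\od=1/(4\sqrt{1-A^2})$.

For $A>\sqrt3/2$, take $g=0$ and apply Theorem~\ref{thm:kns} with $\Lambda=M=\Lambda_{1+\varepsilon}$, where $\varepsilon>0$ is arbitrarily small.
\end{proof}

The lower bound in the last two ranges is already in \cite{L}. The next statement shows that there is no trade-off between the time and frequency densities.

\begin{corollary}
Let $a,b>0$ and $ab<\frac12$.
\begin{enumerate}
\item[(i)] If $\od(\Lambda)<b/2$ or $\od(M)<a/2$, then every discrete Pauli pair $f,g\in E(a,b)$ for $(\Lambda,M)$ is a weak Pauli pair.
\item[(ii)] If $\ud(\Lambda)>b/2$ and $\ud(M)>a/2$, then this conclusion fails after finitely many points are removed from $\Lambda$ and $M$.
\end{enumerate}
\end{corollary}
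\begin{proof}
Let $\rho=(b/a)^{1/4}$ and $A=\sqrt{ab}$. The dilation $f\mapsto f(\rho\,\cdot)$ maps $E(a,b)$ onto $E(A,A)$ and replaces $(\Lambda,M)$ by $(\Lambda/\rho,\rho M)$. Now use Theorem~\ref{thm:lysen}(i) and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:carleman}
For $A<1/\sqrt2$, Theorem~\ref{thm:lysen}(i) can be confirmed directly. By Fourier inversion, the entire function $H(z)=f(z)\overline{f(\bar z)}-g(z)\overline{g(\bar z)}$ is $O(e^{2\pi(\Im z)^2/A})$. Thus $H(\sqrt\zeta)$ has exponential type in the right half-plane and is $O(e^{\pi|\zeta|/A})$ on the imaginary axis. If $H\not\equiv0$, Carleman's formula \cite{Levin} bounds the sum of $\zeta^{-1}-\zeta r^{-2}$ over its zeros $\zeta\in(1,r)$ by $A^{-1}\log r+O(1)$. If $\od(\Lambda)<A/2$, the zeros $\lambda_j^2$ eventually have gaps at most some $\gamma<A$, and the sum is at least $\gamma^{-1}\log r-O(1)$. This is a contradiction.
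\end{remark}

\begin{remark}
We do not know whether one can always keep the points in $[-L,L]$ in Theorem~\ref{thm:main}. The linear constructions in \cite{KNS,L} also start outside such an interval, and then recover the missing points by linear algebra. That last step is not available for our quadratic equations.
\end{remark}

We now outline the proof of Theorem~\ref{thm:main}. As in \cite{RV}, we work with superpositions of the Gaussians $e_w$. Multiplication adds the parameters $w$, and the Fourier transform inverts them. In Section~\ref{sec:gauss} we write down a pair $(u_0,v_0)$ for which the leading terms in \eqref{eq:polar} cancel on each of the four half-lines. In Section~\ref{sec:sampled} we show that this pair nearly solves the sampled equations far from the origin, and that the linearized equations can be solved there with uniform bounds. By duality, both facts become statements about Dirichlet polynomials. In Section~\ref{sec:proof} we remove the error by the iteration of Lyusternik and Graves \cite{Graves}.

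\section{Superpositions of complex Gaussians}\label{sec:gauss}
From now on $0<A<1/\sqrt2$ is fixed, and $\sigma$ denotes a sign $\pm1$. Let
\[
\Omega:=\{w:\Re w\ge A,\ |\Im w|\le\Re w\},\qquad K:=\{w\in\Omega:1/w\in\Omega\},
\]
and
\[
\alpha:=A(1-i),\qquad\beta:=\frac{1-i}{2A},\qquad\text{so that}\qquad \frac1\alpha=\bar\beta,\quad\frac1\beta=\bar\alpha .
\]
The set $\Omega$ is convex, so $\Omega+\Omega=2\Omega$. The set $K$ is compact and invariant under conjugation and inversion. Its boundary consists of the segments $[\alpha,\beta]$, $[\bar\alpha,\bar\beta]$, $[\alpha,\bar\alpha]$ and the image of $[\alpha,\bar\alpha]$ under inversion.

If $w$ is in the open segment $(\alpha,\bar\alpha)$, then $\Re(1/w)>1/(2A)>A$. Hence $1/w\in\Int\Omega$, and $K$ coincides with $\Omega$ near $w$. We fix an open disk centered at $1$ whose closure lies in $\Int K$, and let $K_0$ be the part of $K\cap\{\Im w\le0\}$ outside this disk.

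\subsection{The function space}
For a function $h$ on $(0,\infty)$, let $\|h\|_\Omega$ be the infimum of the total variations of the complex measures $\nu$ on $\Omega$ with $h=\int e_w\,d\nu(w)$. Let $X$ be the space of pairs $F=(u,v)$ of Schwartz functions for which
\[
\|F\|_X:=\max\bigl\{\|h(\sigma\,\cdot)\|_\Omega: h\in\{u,v,\hat u,\hat v\},\ \sigma=\pm1\bigr\}
\]
is finite. For such a pair,
\begin{equation}\label{eq:decay}
|u(x)|,\ |v(x)|,\ |\hat u(x)|,\ |\hat v(x)|\le\|F\|_Xe^{-\pi Ax^2},\qquad x\in\R .
\end{equation}

Let $N$ be the union of the two rays $1+e^{\pm i\pi/8}[0,\infty)$ and the point $1/A$. Then $N\subset\Int\Omega$, and $N+\Omega$ is a closed set contained in $\Int(2\Omega)$. For functions on $(0,\infty)$ we write $h_1\approx h_2$ if $h_1-h_2=\int_Ne_t\,d\nu(t)$ for a finite measure $\nu$, and we call this difference a \emph{remainder}. When the functions depend on $w\in K_0$, we require the total variation of $\nu$ to be bounded uniformly in $w$.

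The first lemma splits a Gaussian into a right half and a left half, in time and frequency at once.

\begin{lemma}\label{lem:half}
For $w\in K_0$ and $\sigma=\pm1$ there is a Schwartz function $E_w^\sigma$ such that, for $x>0$,
\[
E^\sigma_w(\sigma x)\approx e_w(x),\quad E^\sigma_w(-\sigma x)\approx0,\quad
\hat E^\sigma_w(\sigma x)\approx w^{-1/2}e_{1/w}(x),\quad \hat E^\sigma_w(-\sigma x)\approx0 .
\]
\end{lemma}
\begin{proof}
For $\kappa\ne0$ such that $w=1-\kappa^2$ has positive real part, put
\[
S_\kappa(x):=2\kappa x\int_0^1e_{w+\kappa^2s^2}(x)\,ds .
\]
This is an odd Schwartz function, and it is the unique solution of
\begin{equation}\label{eq:ode}
S'+2\pi wxS=2\kappa e_1,\qquad S(0)=0 .
\end{equation}
The Fourier transform of this equation is $\hat S'+2\pi w^{-1}\xi\hat S=2\kappa(iw)^{-1}e_1$. With $\kappa':=-i\kappa w^{-1/2}$ we have $1-\kappa'^2=1/w$, and therefore $\hat S_\kappa=w^{-1/2}S_{\kappa'}$.

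We next use a classical integral for the error function. If $\theta=\pm\pi/16$ and $\Re(\kappa e^{-i\theta})>0$, then
\begin{equation}\label{eq:tail}
S_\kappa(x)=e_w(x)-I(x)\quad(x\ge0),\qquad\text{where}\quad
I(x):=\frac{2\kappa}{\pi}\int_0^{e^{i\theta}\infty}\frac{e_{1+s^2}(x)}{\kappa^2+s^2}\,ds .
\end{equation}
Indeed, $I$ is continuous on $[0,\infty)$, $I(0)=1$, and for $x>0$
\[
I'+2\pi wxI=-4\kappa x\int_0^{e^{i\theta}\infty}e_{1+s^2}(x)\,ds=-2\kappa e_1(x).
\]
So $e_w-I$ solves \eqref{eq:ode}. Note that $I$ is a remainder.

Given $w\in K_0$, choose $\kappa=\sqrt{1-w}$ with $\arg\kappa\in[0,\pi/2]$. Then $\arg\kappa'\in[-\pi/2,\pi/8]$, and $|\kappa|,|\kappa'|$ are bounded above and below on $K_0$. Apply \eqref{eq:tail} to $\kappa$ with $\theta=\pi/16$, and to $\kappa'$ with $\theta=-\pi/16$. This gives $S_\kappa\approx e_w$ and $S_{\kappa'}\approx e_{1/w}$, uniformly in $w$. The function $E_w^\sigma:=\frac12(e_w+\sigma S_\kappa)$ has the required properties.
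\end{proof}

\subsection{Vector coefficients}
On $\C^4$ we define a non-degenerate symmetric bilinear form and a conjugation by
\[
z\circ y:=z_1y_4+z_2y_3+z_3y_2+z_4y_1,\qquad z^*:=(\bar z_3,\bar z_4,\bar z_1,\bar z_2).
\]
They satisfy $\overline{z\circ y}=z^*\circ y^*$. For $F=(u,v)$, let $\iota F:=(u,v,\bar u,\bar v)$. Then
\begin{equation}\label{eq:iota}
\iota F\circ\iota F=|u+v|^2-|u-v|^2 .
\end{equation}
In particular, $\circ$ is real and has signature $(2,2)$ on the real space $V:=\{z:z=z^*\}$.

For $\mathbf z=(z_+,z_-)\in\C^4\times\C^4$, define $\tilde{\mathbf z}=(\tilde z_+,\tilde z_-)$ by
\[
\tilde z_\sigma:=(z_{\sigma,1},\,z_{\sigma,2},\,z_{-\sigma,3},\,z_{-\sigma,4}).
\]
The map $\mathbf z\mapsto\tilde{\mathbf z}$ is a linear involution. For $w\in K_0$, put
\[
G_w[\mathbf z]:=\sum_\sigma\Bigl(E^\sigma_w\cdot(z_{\sigma,1},z_{\sigma,2})+\overline{E^\sigma_w\cdot(z_{\sigma,3},z_{\sigma,4})}\Bigr).
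\]
The Fourier transform of $\bar h$ is $\overline{\hat h(-\xi)}$. Hence Lemma~\ref{lem:half} gives, for $G=G_w[\mathbf z]$,
\begin{equation}\label{eq:G}
\iota G(\sigma\,\cdot)\approx e_wz_\sigma+(e_wz_\sigma)^*,\qquad
\iota\hat G(\sigma\,\cdot)\approx w^{-1/2}e_{1/w}\tilde z_\sigma+(w^{-1/2}e_{1/w}\tilde z_\sigma)^* .
\end{equation}
In particular, for fixed $\mathbf z$ the norm $\|G_w[\mathbf z]\|_X$ is bounded uniformly in $w\in K_0$.

With $\tau:=1+i$, we choose
\begin{align*}
a_\sigma&:=(\tau,\ i\sigma,\ -2i\tau,\ -2\sigma),& b_\sigma&:=e^{i\pi/8}(\tau,\ \sigma,\ 2\tau,\ 2\sigma),\\
a'_\sigma&:=\beta^{-1/2}\,\tilde b_\sigma,& b'_\sigma&:=\alpha^{-1/2}\,\tilde a_\sigma .
\end{align*}

\begin{lemma}\label{lem:algebra}
These vectors have the following properties.
\begin{enumerate}
\item[(i)] $a_\sigma\circ a_\sigma=a_\sigma\circ b_\sigma=0$ and $b_\sigma\circ b_\sigma\in i\R$.
\item[(ii)] There is $c_\sigma\in V$ with $c_\sigma\circ a_\sigma=0$ and $c_\sigma\circ c_\sigma=-2a_\sigma\circ a_\sigma^*$, such that $a_\sigma,a_\sigma^*,c_\sigma$ are linearly independent.
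\item[(iii)] Statements (i) and (ii) also hold for $a'_\sigma,b'_\sigma$ and some $c'_\sigma\in V$.
\item[(iv)] The eight linear forms $z_\sigma\circ a_\sigma$, $z_\sigma\circ b_\sigma$, $\tilde z_\sigma\circ a'_\sigma$, $\tilde z_\sigma\circ b'_\sigma$ in $\mathbf z\in\C^8$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tilde a_\sigma=(\tau,i\sigma,-2i\tau,2\sigma)$ and $\tilde b_\sigma=e^{i\pi/8}(\tau,\sigma,2\tau,-2\sigma)$. Direct multiplication gives
\begin{align*}
a_\sigma\circ a_\sigma=a_\sigma\circ b_\sigma&=0,& a_\sigma\circ a_\sigma^*&=-6\sigma,& b_\sigma\circ b_\sigma&=8\sqrt2\,i\sigma,\\
\tilde b_\sigma\circ\tilde b_\sigma=\tilde a_\sigma\circ\tilde b_\sigma&=0,&\tilde b_\sigma\circ(\tilde b_\sigma)^*&=-6\sigma,&\alpha^{-1}\tilde a_\sigma\circ\tilde a_\sigma&=8i\sigma/A .
\end{align*}
This proves (i) and its primed version.

Write $a_\sigma=x+iy$ with $x,y\in V$. Then $x\circ y=0$ and $x\circ x=y\circ y=\frac12a_\sigma\circ a_\sigma^*\ne0$. So $x,y$ span a definite plane in $V$, and its orthogonal complement is definite of the opposite sign. We take $c_\sigma$ of the right length in that complement. The same argument applies to $a_\sigma'$, which proves (ii) and (iii).

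For (iv), write $z_\sigma=(\tau p_\sigma,\sigma q_\sigma,2\tau r_\sigma,2\sigma s_\sigma)$. Up to non-zero factors, the forms are
\begin{align*}
&p_\sigma+q_\sigma+r_\sigma+s_\sigma,&&-p_\sigma-iq_\sigma+ir_\sigma+s_\sigma,\\
&-p_\sigma+q_\sigma+r_{-\sigma}-s_{-\sigma},&&p_\sigma-iq_\sigma+ir_{-\sigma}-s_{-\sigma}.
\end{align*}
Their common kernel is invariant under exchanging the two signs. It is therefore enough to consider solutions with $(p_-,q_-,r_-,s_-)=\epsilon(p_+,q_+,r_+,s_+)$, where $\epsilon=\pm1$. We drop the subscript $+$, and add and subtract the two forms in each column. For $\epsilon=1$ this gives
\[
q+r=p+s=r-q=s-p=0,
\]
and for $\epsilon=-1$ it gives
\[
q+s=p+r=s-iq=ir-p=0 .
\]
In both cases $p=q=r=s=0$.
\end{proof}

\subsection{The approximate solution}
Let $\mathbf a=(a_+,a_-)$, and define $\mathbf b,\mathbf c,\mathbf c'$ in the same way. Put
\[
F_0=(u_0,v_0):=G_\alpha[\mathbf a]+G_\beta[\mathbf b]+\tfrac12G_A[\mathbf c]+\tfrac12A^{-1/2}G_{1/A}\bigl[\widetilde{\mathbf c'}\bigr]+t\,(e_1,e_1).
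\]
Here $t>0$ is fixed and so large that
\begin{equation}\label{eq:nontrivial}
\Re\bigl(u_0(0)\overline{v_0(0)}\bigr)>0\qquad\text{and}\qquad\Re\bigl(\hat u_0(0)\overline{\hat v_0(0)}\bigr)>0 .
\end{equation}
Then $F_0\in X$. Since $e_1$ and $e_{1/A}$ are remainders, \eqref{eq:G} gives
\begin{equation}\label{eq:F0}
\begin{aligned}
\iota F_0(\sigma\,\cdot)&\approx e_\alpha a_\sigma+e_Ac_\sigma+e_{\bar\alpha}a_\sigma^*+e_\beta b_\sigma+e_{\bar\beta}b_\sigma^*,\\
\iota\hat F_0(\sigma\,\cdot)&\approx e_{\bar\alpha}a'_\sigma+e_Ac'_\sigma+e_\alpha(a'_\sigma)^*+e_{\bar\beta}b'_\sigma+e_\beta(b'_\sigma)^* .
\end{aligned}
\end{equation}

\section{The sampled equations}\label{sec:sampled}
In this section $\Lambda$ and $M$ satisfy the hypotheses of Theorem~\ref{thm:main}. Each of the four sets $(\pm\Lambda)\cap(0,\infty)$ and $(\pm M)\cap(0,\infty)$ is then a set $S$ of one of two types:
\begin{enumerate}
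\item[(a)] for some $\gamma>A$, the squares of consecutive points of $S$ eventually differ by at least $\gamma$;
\item[(b)] $S=\{\sqrt{An}:n\in\mathbb N\}$.
\end{enumerate}

\subsection{Dirichlet polynomials}
The spacing hypothesis is used only in this subsection. We recall Ingham's inequality.

\begin{theoremx}[\cite{Ingham}]\label{thm:ingham}
If the real numbers $\nu_j$ satisfy $\nu_{j+1}-\nu_j\ge\eta>0$, and $T>\pi/\eta$, then all finite sums satisfy
\[
\sum_j|k_j|^2\le C(\eta,T)\int_{-T}^T\Bigl|\sum_jk_je^{i\nu_jt}\Bigr|^2dt .
\]
\end{theoremx}

Let $\Gamma:=[2\beta,2\alpha]\cup[2\alpha,2\bar\alpha]\cup[2\bar\alpha,2\bar\beta]$. This is the part of $\partial(2\Omega)$ where $\Re\omega\le1/A$.

\begin{lemma}\label{lem:dirichlet}
Let $S$ be of type (a) or (b), and let $L_n\to\infty$. Let
\[
\phi_n(\omega)=\sum_{s\in S,\ s>L_n}k_{n,s}e^{-\pi\omega s^2}
\]
be finite sums with real coefficients such that $|\phi_n|\le1$ on $2\Omega$. Then:
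\begin{enumerate}
\item[(i)] $\phi_n\to0$ uniformly on every closed subset of $\C$ contained in $\Int(2\Omega)$;
\item[(ii)] $\Im\phi_n(2\beta)\to0$;
\item[(iii)] if $\phi_n\to0$ uniformly on $\Gamma$, then $\phi_n\to0$ uniformly on $2\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), choose $T$ with $\max\{1/\gamma,2A\}<T<1/A$. The segment $T+i[-T,T]$ lies in $2\Omega$. For large $n$, Theorem~\ref{thm:ingham} with $\eta=\pi\gamma$ gives $|k_{n,s}|\le Ce^{\pi Ts^2}$. Hence $\phi_n\to0$ uniformly on $\{\Re\omega\ge1/A\}$. This proves (ii), since $\Re(2\beta)=1/A$. Part (i) follows from Vitali's theorem, and part (iii) from the maximum principle.

In case (b), $\phi_n$ has period $2i/A$. The segment $[2\beta,2\bar\beta]\subset2\Omega$ is a full period, so $|k_{n,s}|\le e^{\pi s^2/A}$. Hence $\phi_n\to0$ uniformly on $\{\Re\omega\ge1/A+1\}$, and (i) again follows from Vitali's theorem. Part (ii) holds because $e^{-2\pi\beta s^2}$ is real for $s\in S$.

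For (iii) in case (b), suppose $\phi_n\not\equiv0$. Since $\phi_n$ vanishes at infinity in $2\Omega$, its modulus attains a maximum there, and it cannot do so at an interior point. Every point of $2\Omega$ with $\Re\omega>1/A$ differs from an interior point by a period. So the maximum is attained on $\Gamma$.
\end{proof}

\subsection{The size of the error}
For $0<L<R$, let $Y=Y_{L,R}$ be the finite-dimensional space of pairs of real functions, defined on $\Lambda\cap\{L<|x|\le R\}$ and on $M\cap\{L<|x|\le R\}$ respectively. Define a symmetric real-bilinear map $B:X\times X\to Y$ by
\[
B(F,G):=\bigl((\iota F\circ\iota G)|_\Lambda,\ (\iota\hat F\circ\iota\hat G)|_M\bigr).
\]
By \eqref{eq:iota}, the equation we want to solve is $B(F,F)=0$.

A linear functional $\ell$ on $Y$ is given by real coefficients $\ell_\lambda$ and $\ell'_\mu$. We attach to it the four Dirichlet polynomials
\[
\phi^\sigma(\omega):=\sum_{\sigma\lambda>0}\ell_\lambda e^{-\pi\omega\lambda^2},\qquad
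\psi^\sigma(\omega):=\sum_{\sigma\mu>0}\ell'_\mu e^{-\pi\omega\mu^2}.
\]
They commute with complex conjugation. Let $\|\ell\|$ be the largest of their four suprema over $2\Omega$. This is a norm, and we give $Y$ the dual norm.

If $h(\sigma\,\cdot)=\int e_\omega\,d\nu(\omega)$, then $\sum_{\sigma\lambda>0}\ell_\lambda h(\lambda)=\int\phi^\sigma\,d\nu$, and likewise for $\psi^\sigma$. There are four half-lines, and $\circ$ consists of four products. Since $e_we_{w'}=e_{w+w'}$, we obtain
\begin{equation}\label{eq:bilinear}
\|B(F,G)\|\le16\,\|F\|_X\|G\|_X .
\end{equation}

Consider now functionals $\ell_n$ on $Y_{L_n,R_n}$ with $\|\ell_n\|\le1$ and $L_n\to\infty$. Lemma~\ref{lem:dirichlet} applies to their polynomials $\phi_n^\sigma$ and $\psi_n^\sigma$. A product in which one factor is a remainder is represented by a measure on $N+\Omega$. By Lemma~\ref{lem:dirichlet}(i), such products contribute $o(1)$ to $\ell_nB(F_0,F_0)$. They also contribute $o(1)$ to $\ell_nB(F_0,G_w[\mathbf z])$, uniformly in $w\in K_0$.

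\begin{lemma}\label{lem:error}
We have $\|B(F_0,F_0)\|\to0$ as $L\to\infty$, uniformly in $R>L$.
\end{lemma}
\begin{proof}
We must show that $\ell_nB(F_0,F_0)\to0$ for every sequence $\ell_n$ as above. Expand $\iota F_0\circ\iota F_0$ on a half-line using \eqref{eq:F0}. The coefficients of $e_{2\alpha}$, $e_{\alpha+A}$, $e_{2A}$, and $e_{\alpha+\beta}$ are
\[
a_\sigma\circ a_\sigma,\qquad 2a_\sigma\circ c_\sigma,\qquad 2a_\sigma\circ a_\sigma^*+c_\sigma\circ c_\sigma,\qquad 2a_\sigma\circ b_\sigma .
\]
They vanish by Lemma~\ref{lem:algebra}, and so do the conjugate terms. The parameters $\alpha+\bar\beta$, $A+\beta$, $\beta+\bar\beta$ and their conjugates lie in $\Int(2\Omega)$, so these terms contribute $o(1)$.

The only remaining contribution is $2\Re\bigl(\phi_n^\sigma(2\beta)\,b_\sigma\circ b_\sigma\bigr)$. It tends to $0$ by Lemma~\ref{lem:dirichlet}(ii), because $b_\sigma\circ b_\sigma$ is purely imaginary. The frequency side is handled in the same way, using Lemma~\ref{lem:algebra}(iii).
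\end{proof}

\subsection{The linearized equation}
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:inverse}
There are $C_0,L_0>0$ with the following property. If $R>L\ge L_0$ and $y\in Y_{L,R}$, then there is $G\in X$ with $2B(F_0,G)=y$ and $\|G\|_X\le C_0\|y\|$.
\end{lemma}
\begin{proof}
It is enough to find $\eta,L_0>0$ such that, for $R>L\ge L_0$ and all functionals $\ell$ on $Y_{L,R}$,
\begin{equation}\label{eq:dual}
\sup_{\|G\|_X\le1}|\ell B(F_0,G)|\ge\eta\|\ell\| .
\end{equation}
Indeed, the image of the unit ball of $X$ under $B(F_0,\cdot)$ is a symmetric convex subset of a finite-dimensional space. By \eqref{eq:dual} and the separation theorem, it contains the open ball of radius $\eta$.

Suppose that there are no such $\eta$ and $L_0$. Then there are $L_n\to\infty$ and functionals $\ell_n$ with $\|\ell_n\|=1$ for which the left-hand side of \eqref{eq:dual} tends to $0$. For $w\in\Omega$, put
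\begin{align*}
\Phi^\sigma_n(w):={}&\phi^\sigma_n(w+\alpha)a_\sigma+\phi^\sigma_n(w+A)c_\sigma+\phi^\sigma_n(w+\bar\alpha)a_\sigma^*\\
&+\phi^\sigma_n(w+\beta)b_\sigma+\phi^\sigma_n(w+\bar\beta)b_\sigma^*,\\
\Psi^\sigma_n(w):={}&\psi^\sigma_n(w+\bar\alpha)a'_\sigma+\psi^\sigma_n(w+A)c'_\sigma+\psi^\sigma_n(w+\alpha)(a'_\sigma)^*\\
&+\psi^\sigma_n(w+\bar\beta)b'_\sigma+\psi^\sigma_n(w+\beta)(b'_\sigma)^* .
\end{align*}
By \eqref{eq:G} and \eqref{eq:F0}, uniformly in $w\in K_0$,
\[
\ell_nB(F_0,G_w[\mathbf z])=2\Re\sum_\sigma\Bigl(z_\sigma\circ\Phi_n^\sigma(w)+w^{-1/2}\,\tilde z_\sigma\circ\Psi^\sigma_n(1/w)\Bigr)+o(1).
\]
We apply this to both $\mathbf z$ and $i\mathbf z$. It follows that, for every $\mathbf z$ and every sequence $w_n\in K_0$,
\begin{equation}\label{eq:key}
\sum_\sigma\Bigl(z_\sigma\circ\Phi_n^\sigma(w_n)+w_n^{-1/2}\,\tilde z_\sigma\circ\Psi^\sigma_n(1/w_n)\Bigr)\longrightarrow0 .
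\end{equation}
We will deduce that all four polynomials tend to $0$ uniformly on $\Gamma$. By Lemma~\ref{lem:dirichlet}(iii), this contradicts $\|\ell_n\|=1$. The statements below also hold along any subsequence.

\emph{Step 1: the vertical side.} Let $U:=\Int(2\Omega)\cup(2\alpha,2\bar\alpha)$. We claim that
\begin{equation}\label{eq:step1}
\phi_n^\sigma(\omega_n)\to0\quad\text{and}\quad\psi_n^\sigma(\omega_n)\to0\qquad\text{whenever }\omega_n\in2\Omega,\ \omega_n\to\omega\in U .
\end{equation}
For $\omega\in\Int(2\Omega)$ this is Lemma~\ref{lem:dirichlet}(i). A point $\omega\in(2\alpha,2\bar\alpha)$ can be written as $w+k$ with $w\in(\alpha,\bar\alpha)$ and $k\in\{\alpha,A,\bar\alpha\}$. Then $w_n:=\omega_n-k$ lies in $K$ for large $n$. After passing to a subsequence and conjugating if necessary, we may assume that $w_n\in K_0$.

Since $1/w\in\Int\Omega$, Lemma~\ref{lem:dirichlet}(i) gives $\Psi_n^\sigma(1/w_n)\to0$. By \eqref{eq:key} and the non-degeneracy of $\circ$, we get $\Phi^\sigma_n(w_n)\to0$. The points $w+\beta$ and $w+\bar\beta$ are in $\Int(2\Omega)$, so
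\[
\phi^\sigma_n(w_n+\alpha)a_\sigma+\phi^\sigma_n(w_n+A)c_\sigma+\phi^\sigma_n(w_n+\bar\alpha)a_\sigma^*\to0 .
\]
By Lemma~\ref{lem:algebra}(ii), all three coefficients tend to $0$. In particular, $\phi_n^\sigma(\omega_n)\to0$.

For $\psi_n^\sigma$, we arrange instead that $\Im(\omega_n-k)\ge0$, and take $w_n:=1/(\omega_n-k)\in K_0$. Now $w_n$ converges to a point of $\Int\Omega$, so $\Phi_n^\sigma(w_n)\to0$. Since $\tilde{\mathbf z}$ is arbitrary, \eqref{eq:key} gives $\Psi_n^\sigma(1/w_n)\to0$. We conclude as before, using Lemma~\ref{lem:algebra}(iii).

\emph{Step 2: the slanted sides.} Let $w_n\in K_0$ converge to a point $w\in[\alpha,\beta]$. Then $1/w\in[\bar\alpha,\bar\beta]$, and the six points
\[
w+A,\quad w+\bar\alpha,\quad w+\bar\beta,\quad 1/w+A,\quad 1/w+\alpha,\quad 1/w+\beta
\]
lie in $U$. By \eqref{eq:step1}, the corresponding terms in \eqref{eq:key} tend to $0$. What remains is a linear combination of the eight forms in Lemma~\ref{lem:algebra}(iv), and it tends to $0$ for every $\mathbf z$. The forms are independent and $|w_n|$ is bounded. Hence
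\begin{equation}\label{eq:step2}
\phi_n^\sigma(w_n+\alpha),\quad\phi_n^\sigma(w_n+\beta),\quad\psi_n^\sigma(1/w_n+\bar\alpha),\quad\psi_n^\sigma(1/w_n+\bar\beta)\ \longrightarrow0 .
\end{equation}

\emph{Step 3: conclusion.} Suppose that $|\phi^\sigma_n(\omega_n)|$ stays away from $0$ along a subsequence, with $\omega_n\in\Gamma$. We may assume that $\Im\omega_n\le0$ and $\omega_n\to\omega$. By \eqref{eq:step1}, $\omega\in[2\alpha,2\beta]$. For large $n$, the point $\omega_n$ therefore lies in
\[
\bigl(\alpha+[A,\alpha]\bigr)\cup\bigl(\alpha+[\alpha,\beta]\bigr)\cup\bigl(\beta+[\alpha,\beta]\bigr).
\]
Along a further subsequence, $\omega_n=w_n+\alpha$ or $\omega_n=w_n+\beta$, where $w_n\in K_0$ converges to a point of $[\alpha,\beta]$. This contradicts \eqref{eq:step2}.

For $\psi_n^\sigma$ we take $\Im\omega_n\ge0$. In the same way we can write $\omega_n=1/w_n+\bar\alpha$ or $\omega_n=1/w_n+\bar\beta$, where $w_n\in K_0$ converges to a point of $[\alpha,\beta]$. Again \eqref{eq:step2} gives a contradiction.
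\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ and $L_0$ be as in Lemma~\ref{lem:inverse}. Choose $\varepsilon>0$ such that $128C_0^2\varepsilon\le1$, and such that \eqref{eq:nontrivial} remains true when each of the four values in it is changed by at most $2C_0\varepsilon$. By Lemma~\ref{lem:error}, we can fix $L\ge L_0$ such that $\|B(F_0,F_0)\|\le\varepsilon$ for all $R>L$.

Fix $R>L$. Starting from $F_0$, we define $y_k:=B(F_k,F_k)$ and $F_{k+1}:=F_k+G_k$. Here $G_k$ is chosen by Lemma~\ref{lem:inverse} so that
\[
2B(F_0,G_k)=-y_k,\qquad\|G_k\|_X\le C_0\|y_k\| .
\]
We claim that $\|y_k\|\le2^{-k}\varepsilon$ for all $k$. Suppose this holds up to the index $k$. Then $\|F_j-F_0\|_X\le2C_0\varepsilon$ for $j\le k+1$. Moreover,
\[
y_{k+1}=y_k+2B(F_k,G_k)+B(G_k,G_k)=B(F_k+F_{k+1}-2F_0,\,G_k).
\]
By \eqref{eq:bilinear}, $\|y_{k+1}\|\le64C_0^2\varepsilon\|y_k\|\le\frac12\|y_k\|$, which proves the claim.

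Since $Y_{L,R}$ is finite-dimensional, some iterate $F^{(R)}$ has all entries of $B(F^{(R)},F^{(R)})$ at most $1/R$ in absolute value. It also satisfies $\|F^{(R)}-F_0\|_X\le2C_0\varepsilon$.

By \eqref{eq:decay}, the pairs $F^{(R)}$ and their Fourier transforms obey Gaussian bounds that do not depend on $R$. In particular, their derivatives are uniformly bounded. By the Arzel\`a--Ascoli theorem, there is a sequence $R\to\infty$ along which $F^{(R)}$ converges uniformly and in $L^1$ to a pair $(u,v)$. The Fourier transforms then converge uniformly as well.

The limit obeys the same Gaussian bounds, so $u,v\in E(A,A)$. It satisfies
\[
\Re(u\bar v)=0\ \text{ on }\Lambda\setminus[-L,L],\qquad\Re(\hat u\overline{\hat v})=0\ \text{ on }M\setminus[-L,L].
\]
By \eqref{eq:decay} and the choice of $\varepsilon$, both of these functions are positive at the origin. In view of \eqref{eq:polar}, the functions $f=u+v$ and $g=u-v$ have all the stated properties.
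\end{proof}

\end{document}
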